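\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\de{\delta}
\def\la{\lambda}
\def\pa{\partial}
\def\ls{\lesssim}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cX{\mathcal X}
\def\cE{\mathcal E}
\def\sH{\mathscr H}
\def\sR{\mathscr R}
\def\Dex{\mathscr D^{\rm ex}}
\def\Sex{\Sigma^{\rm ex}}
\def\bH{\mathsf H}
\def\jx{\langle x\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dv{\operatorname{div}}

\begin{document}

\title{Mass-uniform decay and top order scattering for the Dirac-Klein-Gordon system in two and three space dimensions}
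\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We consider the Dirac-Klein-Gordon system with unit scalar mass and a Dirac mass $M$ in any bounded interval $[0,M_0]$. For a scalar field of arbitrary size and a small Dirac field, we prove global existence and decay at the free rates, uniformly in $M$, as well as linear scattering in the top order energy space. In two dimensions the decay estimates are uniform through both the massless limit and the resonance $M=1/2$. The data need only the weight $\jx^3$, whatever their regularity, and large Dirac fields close to a Majorana spinor are also covered. Solitary waves show that the bound on $M$ cannot be removed, and that for $M>0$ neither can the restriction on the Dirac field.

\section{Introduction}

For $n\in\{2,3\}$ and $M\ge0$ we study the Cauchy problem
\begin{equation}\label{DKG}
\left\{\begin{aligned}
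i\ga^\mu\pa_\mu\psi+M\psi&=F_\psi:=v\psi,\\
-\Box v+v&=F_v:=\bar\psi\psi,
\end{aligned}\right.
\qquad (\psi,v,\pa_tv)|_{t=2}=(\psi_0,v_0,v_1),
\end{equation}
on $[2,\infty)\times\R^n$. The field $v$ is real, $\psi$ takes values in $\mathbb C^2$ if $n=2$ and in $\mathbb C^4$ if $n=3$, $\bar\psi=\psi^*\ga^0$, and $\Box=-\pa_t^2+\Delta$. The Dirac matrices satisfy $\ga^\mu\ga^\nu+\ga^\nu\ga^\mu=-2g^{\mu\nu}$ with $g={\rm diag}(-1,1,\dots,1)$. The matrix $\ga^0$ is Hermitian and $\ga^1,\dots,\ga^n$ are anti-Hermitian.

For $n=3$ and fixed $M>0$, small solutions scatter by work of Bejenaru and Herr \cite{BH} and of Candy and Herr \cite{CH1}. Zhang \cite[Theorem 1.2]{Z} obtained decay and top order scattering for small localized data, with a threshold and decay estimates uniform in $M\in[0,1]$. Large scalar fields were treated by Candy and Herr \cite{CH2} and by Cai, Dong, Li and Zhao \cite{CDLZ}.

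For $n=2$, Gr\"unrock and Pecher \cite{GP} proved global existence for large data, but the asymptotic behavior has been studied one mass at a time. Ikeda, Shimomura and Sunagawa \cite{ISS} proved small data scattering for $M\notin\{0,1/2\}$, and Bejenaru and Borges \cite{BB} did so without spatial weights for $M>1/2$. Null conditions for Klein-Gordon systems with fixed resonant masses are studied in \cite{DFX,KOS}. The case $M=0$ is due to Dong and Wyatt \cite{DW} for compactly supported data, and to Dong, Li, Ma and Yuan \cite{DLMY} and Zhang \cite[Theorem 1.1]{Z} for non-compactly supported data. A later work of Zhang allows a large scalar field in this setting; we know it only through the account in \cite[Section 1.1]{Bo}. To our knowledge, no decay estimate uniform in $M$ was available in two dimensions.

In this paper we prove one theorem that covers both dimensions and all Dirac masses. It contains the two main theorems of \cite{Z}.

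\medskip
\noindent{\bf Major difficulties and key ideas.} In two dimensions the quadratic terms are not integrable in time. The normal forms of \cite{ISS} degenerate at $M=1/2$, and those of \cite{DW,DLMY,Z} are made for $M=0$. Our starting point is that the corrections $i(\ga^\mu\pa_\mu v)\psi$ and $\bar\psi\psi$ work for every $M$: the mass cancels exactly, and only cubic terms and strong null forms remain (Lemma \ref{nf}). At $M=0$ they agree with the corrections of \cite{DW} up to a cubic term.

Following Huneau and Stingo \cite{HS} and Zhang \cite{Z}, we use weighted energies of Alinhac's type \cite{A} outside a light cone, and hyperboloids \cite{K,LM} inside it. The large scalar field is handled by the cancellation in the Dirac energy identity that was used in \cite{CDLZ}. We commute with at most two Lorentz vector fields, which keeps the weights fixed but leaves no room to commute the normal form. Instead we split the solution according to the dyadic time at which it is generated. The undifferentiated normal form makes each piece small in $L^2$, and interpolation then gives sharp decay. For top order scattering we show that high frequencies concentrate near the light cone, where the coefficients that multiply them decay faster.

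\medskip
We now state the results. Write $r=|x|$, $\jx=(1+r^2)^{1/2}$ and $\|\cdot\|=\|\cdot\|_{L^2(\R^n)}$. Let $\cX_k=H^k\times H^{k+1}\times H^k$, and let $\mathcal S_M(t)$ be the unitary group on $\cX_k$ that solves \eqref{DKG} with $F_\psi=F_v=0$. The profile of a solution is
\[
U(t)=\mathcal S_M(2-t)(\psi,v,\pa_tv)(t).
\]
For a fixed integer $N$ we measure the data by
\[
\|\psi_0\|_M=\sum_{k=0}^N\|w_k\nabla^k\psi_0\|,\qquad
w_k=\jx^3\min\{1,M+\jx^{-1}\}^{(2-k)_+},
\]
\[
\|(v_0,v_1)\|_{\mathcal Y}=\|\jx^3v_0\|_{H^{N+1}}+\|\jx^3v_1\|_{H^N}.
\]
Thus $w_k\le\jx^3$ always, and $w_k=\jx^{1+\min\{k,2\}}$ if $M=0$. The notation $A\ls B$ means $A\le CK^pB$, where $K$ is the number in Theorem \ref{main} and $C,p$ depend only on $N$ and $M_0$.

\begin{thm}\label{main}
Let $n\in\{2,3\}$, $N\ge4$ and $M_0\ge1$. There are $c,p_0>0$, depending only on $N$ and $M_0$, with the following property. Let $K\ge1$, $M\in[0,M_0]$, and
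\[
\|(v_0,v_1)\|_{\mathcal Y}\le K,\qquad \ep:=\|\psi_0\|_M\le\ep_0:=cK^{-p_0}.
\]
Then \eqref{DKG} has a unique global solution in $C([2,\infty);\cX_N)$. With $D=\|(v_0,v_1)\|_{\mathcal Y}+\ep$,
\begin{equation}\label{decay}
|\psi|\ls\frac{\ep}{(t+r)^{\frac{n-1}2}\langle t-r\rangle^{\frac12}+M(t+r)^{\frac n2}},\qquad
|v|\ls\frac{D}{(t+r)^{\frac n2}}.
\end{equation}
Moreover there is $U_+\in\cX_N$ such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\|U(t)-U_+\|_{\cX_N}=0,\qquad \|U(t)-U_+\|_{\cX_{N-1}}\ls\ep\,t^{-\frac1{4N}}.
\end{equation}
\end{thm}

In comparison, \cite{Z} assumes that both fields are small and uses weights up to $\jx^{N+1}$. For $n=2$ it requires $M=0$ and $N\ge6$, and gives scattering in $\cX_{N-1}$. For $n=3$ it requires $N\ge5$, and has $M^2$ in place of $M$ in \eqref{decay}.

\begin{cor}[Massless limit]\label{limit}
Fix data that satisfy the hypotheses of Theorem \ref{main} for $M=M_0$. Then the map $M\mapsto U$ is continuous from $[0,M_0]$ to $L^\infty([2,\infty);\cX_{N-1})$. In particular, as $M\to0$ the scattering data converge in $\cX_{N-1}$ to those of the massless system.
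\end{cor}

The next result is an analogue of the three-dimensional results in \cite{CG,CH2}. After a unitary change of basis we may assume that all $\ga^\mu$ are purely imaginary (the Majorana representation).

\begin{cor}[Large Dirac fields]\label{large}
In the Majorana representation, the conclusions of Theorem \ref{main} hold, with constants depending on the data, if the condition $\ep\le\ep_0$ is replaced by either of the following:
\begin{itemize}
\item[i)] $\|\psi_0\|_M<\infty$ and $4\|\Re\psi_0\|_M\|\Im\psi_0\|_M<\ep_0^2$;
\item[ii)] $\|\jx^4\psi_0\|_{H^{N+1}}\le K$, and $\|\psi_0\|^4-|\int\psi_0^T\psi_0\,dx|^2$ is small enough in terms of $K,N,M_0$. In particular, small charge suffices.
\end{itemize}
\end{cor}

One would like to remove all restrictions on $\psi_0$ and on $M$. This is impossible.

\begin{thm}\label{sol}
Let $n\in\{2,3\}$ and $N\ge4$. For every $M>0$, the system \eqref{DKG} has a solution $(e^{i\nu t}\varphi(x),v(x))$, $\nu\in\R$, with $\|\jx^3\varphi\|_{H^N}+\|(v,0)\|_{\mathcal Y}<\infty$, which neither decays nor scatters. For $M\ge1$ this norm is at most $C_NM^{-1/2}$. Hence Theorem \ref{main} fails for $M_0=\infty$, even when both fields are small.
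\end{thm}

\begin{rem}
For $M=0$ we do not know whether a restriction on $\psi_0$ is necessary. We do not claim that the weight $\jx^3$ is optimal, nor that for $n=2$ the first limit in \eqref{scat} is uniform in $M$.
\end{rem}

Section \ref{s2} collects the linear estimates and the normal form. Sections \ref{s3} and \ref{s4} prove global existence and \eqref{decay}. Section \ref{s5} proves \eqref{scat} and Corollary \ref{limit}, and Section \ref{s6} proves Corollary \ref{large} and Theorem \ref{sol}.

\section{Preliminaries}\label{s2}

The constants in this section do not depend on $K$ or $M$. Functions are smooth, with bounded support on bounded time intervals.

\subsection{Notations}

Put $\omega=x/r$, $\xi=x/t$, $\cD=i\ga^\mu\pa_\mu+M$ and $\cK=-\Box+1$. The matrices $\alpha^a=\ga^0\ga^a$ are Hermitian, square to the identity, and anticommute with each other and with $\ga^0$. The exterior region and its weight are
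\[
\Dex=\{t\ge2,\ r\ge t-3\},\qquad q=4+r-t\ge1.
\]
Its time slices are $\Sex_t$, and $\Dex_T=\Dex\cap\{t\le T\}$. For $s\ge3$ let $t(s)=(s^2+1)/2$ and
\[
\sH_s=\{t^2-r^2=s^2,\ t-r\ge1\},\qquad
\sR_s=\big\{2\le t\le\min\{t(s),\sqrt{s^2+r^2}\}\big\}.
\]
On $\sH_s$ we have $s\le t\le t(s)\le s^2$. The regions $\Dex_T$ and $\sR_s$ contain the causal past, down to $t=2$, of each of their points. Also $\sR_3\subset\Dex$ and $\sR_s\subset\Dex_{t(s)}\cup\bigcup_{3\le\sigma\le s}\sH_\sigma$. Integrals over graphs $t=h(x)$ are taken with respect to $dx$. In the variables $(s,x)$ we have $dt\,dx=(s/t)\,ds\,dx$.

The letter $Z$ stands for one of $L_a=t\pa_a+x_a\pa_t$ and $\Omega_{ab}=x_a\pa_b-x_b\pa_a$. Let $\cP_j^k$ be the set of products of at most $k$ of the fields $\pa_\mu,Z$, in any order, with at most $j$ factors $Z$. When $P\in\cP^k_j$ acts on a spinor, each $Z$ is replaced by Bachelot's modification \cite{Ba}
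\[
\hat L_a=L_a-\tfrac12\alpha^a,\qquad \hat\Omega_{ab}=\Omega_{ab}-\tfrac12\ga^a\ga^b.
\]
Then $P$ commutes with $\cK$ and $\cD$, and (see \cite[Section 2]{Z})
\[
P(v\psi)=\sum(P_1v)(P_2\psi),\qquad P(\bar\psi\psi)=\sum\overline{P_1\psi}\,P_2\psi.
\]
The sums run over pairs of complementary subwords of $P$, which we call Leibniz pairs. We write $\pa^\beta$ for space-time derivatives and $\nabla^\beta$ for spatial ones.

\subsection{Estimates on the $\ga^0$-structure}

As in \cite{DW,Z}, set
\[
[\phi]_\pm=(1\pm\omega\cdot\alpha)\phi,\qquad(\phi)_-=(1-\xi\cdot\alpha)\phi,
\]
and on $\sH_s$ put $\bH\phi=\big((\phi)_-,(s/t)\phi\big)$.

\begin{lem}\label{struct}
For spinors $\phi,\phi'$ and any function $f$,
\begin{align}
|\bar\phi\phi'|&\ls|[\phi]_-||\phi'|+|\phi||[\phi']_-|,\label{null}\\
|[\phi]_-|\ls|\bH\phi|,\qquad|\bar\phi\phi'|&\ls(t/s)|\bH\phi||\bH\phi'|\qquad\text{on }\sH_s,\label{nullH}\\
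|[\pa\phi]_-|+\frac{|t-r|}{t+r}|\pa\phi|&\ls t^{-1}|L\phi|+|\ga^\mu\pa_\mu\phi|,\label{ell}\\
|\Box f|&\ls\frac{|t-r|}t|\pa^2f|+t^{-1}(|\pa Lf|+|\pa f|)\qquad\text{for }r\le2t.\label{box}
\end{align}
\end{lem}

\begin{proof}
The identity $(1+\omega\cdot\alpha)\ga^0(1+\omega\cdot\alpha)=0$ gives \eqref{null}. Since $1-r/t\le s/t$ on $\sH_s$, \eqref{nullH} follows. From $\pa_a=t^{-1}L_a-\xi_a\pa_t$ we get
\begin{equation}\label{dirac}
\ga^\mu\pa_\mu\phi=\ga^0(\pa_t\phi)_-+t^{-1}\ga^aL_a\phi.
\end{equation}
The matrix $1-\xi\cdot\alpha$ equals $1\mp r/t$ on the eigenspace $\omega\cdot\alpha=\pm1$. So the right side of \eqref{ell} controls $(1+r/t)|[\pa_t\phi]_-|+|1-r/t||\pa_t\phi|$, and the formula for $\pa_a$ gives the spatial derivatives. Finally, \eqref{box} follows from
\[
-\Box=(1-|\xi|^2)\pa_t^2+t^{-1}(\xi^a\pa_tL_a-\pa_aL_a+n\pa_t-\xi^a\pa_a).\qedhere
\]
\end{proof}

\subsection{Energy estimates}

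All the energy estimates come from the identities
\begin{equation}\label{id}
\begin{aligned}
\pa_t|\phi|^2+\dv(\phi^*\alpha\phi)&=2\Im(\bar\phi\,\cD\phi),\\
\pa_t(|\pa w|^2+w^2)-2\dv(\pa_tw\nabla w)&=2\pa_tw\,\cK w.
\end{aligned}
\end{equation}
The corresponding fluxes through a graph $t=h(x)$ with $|\nabla h|\le1$ have the nonnegative densities
\[
e_D[\phi]=\phi^*(1-\nabla h\cdot\alpha)\phi,\qquad
e_K[w]=|\pa w|^2+w^2+2\pa_tw\nabla h\cdot\nabla w\ge(1-|\nabla h|^2)|\pa_tw|^2+w^2.
\]
On a cone $t-r={\rm const}$ we have $2e_D=|[\phi]_-|^2$. On $\sH_s$ we have $2e_D=|\bH\phi|^2$ and $1-|\nabla h|^2=s^2/t^2$. Define
\begin{align*}
Y_D(\phi;T)^2&=\sup_{t\le T}\int_{\Sex_t}q^2|\phi|^2+\iint_{\Dex_T}q|[\phi]_-|^2+\sup_{c\ge1}\int_{\{q=c\}\cap\Dex_T}q^2|[\phi]_-|^2,\\
Y_K(w;T)^2&=\sup_{t\le T}\int_{\Sex_t}q^2(|\pa w|^2+w^2)+\iint_{\Dex_T}qw^2+\sup_{c\ge1}\int_{\{q=c\}\cap\Dex_T}q^2w^2.
\end{align*}

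\begin{prop}\label{energy}
Write $|w|_1=|\pa w|+|w|$.
\begin{itemize}
\item[i)] For $T\ge2$,
\begin{align*}
Y_D(\phi;T)^2&\ls\|q\phi(2)\|^2+\iint_{\Dex_T}q^2|\Im(\bar\phi\cD\phi)|,\\
Y_K(w;T)^2&\ls\|q|w|_1(2)\|^2+\iint_{\Dex_T}q^2|\pa_tw\,\cK w|.
\end{align*}
\item[ii)] For $s\ge3$,
\[
\int_{\sH_s}e_D[\phi]\ls\|\phi(2)\|^2+\iint_{\sR_s}|\Im(\bar\phi\cD\phi)|,\qquad
\int_{\sH_s}e_K[w]\ls\||w|_1(2)\|^2+\iint_{\sR_s}|\pa_tw\,\cK w|.
\]
\item[iii)] Let $h\ge2$ and $|\nabla h|\le1$. Put $\mathscr G=\sR_S\cap\{t=h\}$ and $\mathscr B=\sR_S\cap\{t\le h\}$. Then
\[
\int_{\mathscr G}e_D[\phi]\ls\|\phi(2)\|^2+\|\cD\phi\|_{L^1_tL^2_x(\mathscr B)}^2,\qquad
\int_{\mathscr G}e_K[w]\ls\||w|_1(2)\|^2+\|\cK w\|_{L^1_tL^2_x(\mathscr B)}^2.
\]
The same holds with $\sR_S$ replaced by a time slab and $t=2$ by its initial time.
\end{itemize}
\end{prop}

\begin{proof}
For i), multiply \eqref{id} by $q^2$ and integrate over $\{q\ge c\}\cap\Dex_t$. The derivatives of $q^2$ produce the positive bulk terms $2qe_D$ and $2qe_K$, computed with $\nabla h=\omega$. For ii), integrate \eqref{id} over $\sR_s$. For iii), integrate over $\mathscr B\cap\{t\le t_0\}$. All the future boundary terms are nonnegative. Taking the supremum in $t_0$ and using the Cauchy-Schwarz inequality first bounds the energy on the flat slices of $\mathscr B$, and then the flux through $\mathscr G$.
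\end{proof}

\subsection{Sobolev inequalities}

We treat the two kinds of slices together.
\begin{itemize}
\item On $\Sex_t$, let $\varrho=(t+r)^{(n-1)/2}$. The symbol $\{f\}$ denotes any one of the densities $qf$, $q^{1/2}f$ or, for spinors and $t>4$, $q^{1/2}[f]_-$.
\item On $\sH_s$, let $\varrho=t^{n/2}$. The density is $\{f\}=f$ for scalars and $\{f\}=\bH f$ for spinors.
\end{itemize}
With all norms taken on the slice, put
\[
\|f\|_{[k]}=\sum_{P\in\cP_2^k}\|\{Pf\}\|_{L^2},\qquad
\|f\|_*=\sum_{P\in\cP_0^{N-2}}\|\varrho\{Pf\}\|_{L^\infty}+\sum_{P\in\cP_1^{N-1}}\|\varrho^{1/2}\{Pf\}\|_{L^4}.
\]

\begin{lem}\label{sob}
On both kinds of slices,
\begin{equation}\label{GN}
\|\varrho\{f\}\|_{L^\infty}\ls\|f\|_{[0]}^{1/4}\|f\|_{[2]}^{3/4},\qquad
\|\varrho^{1/2}\{f\}\|_{L^4}\ls\|f\|_{[0]}^{1/4}\|f\|_{[1]}^{3/4}.
\end{equation}
In particular $\|f\|_*\ls\|f\|_{[N]}$. On $\sH_s$ we also have $\|Pf\|_{[0]}\ls\|f\|_{[0]}^{1/2}\|f\|_{[2]}^{1/2}$ when $P$ is a single $Z$. Finally, for $r\ge1$,
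\begin{equation}\label{weak}
|f(t,x)|\ls r^{-\frac{n-1}3}\sum_{P\in\cP_1^2}\|Pf(t)\|.
\end{equation}
\end{lem}

\begin{proof}
On a unit-size domain of dimension $n\le3$ that satisfies the cone condition, we have the Gagliardo-Nirenberg and Sobolev inequalities
\[
\|f\|_{L^\infty}\ls\|f\|_{L^2}^{1/4}\|f\|_{H^2}^{3/4},\quad
\|f\|_{L^4}\ls\|f\|_{L^2}^{1/4}\|f\|_{H^1}^{3/4},\quad
\|f\|_{L^6}\ls\|f\|_{H^1}\ls\|f\|_{L^2}^{1/2}\|f\|_{H^2}^{1/2}.
\]
Cover $\Sex_t$ by unit shells $\{R\le r\le R+1\}\simeq[0,1]\times\mathbb S^{n-1}$ with $R\ge1$, together with its part in $\{r\le2\}$ if $t\le4$. On a shell, $dx\sim R^{n-1}dr\,d\omega$ and $q$ is comparable to a constant. The fields $\pa_r$ and $\hat\Omega$ commute with $\omega\cdot\alpha$. Summing over the shells gives \eqref{GN}. The $L^6$ inequality bounds the $L^6(dx)$ norm of $f$ on a shell by $R^{-(n-1)/3}\sum_{P\in\cP^1_1}\|Pf\|$. Then $W^{1,6}\subset L^\infty$ gives \eqref{weak}.

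In the coordinates $x$, the slice $\sH_s$ is a ball of radius $(s^2-1)/2\ge s$, on which $L_a$ acts as $t\pa_{x_a}$. Cover it, with bounded overlap, by $\{r\le s\}$ and by annuli $\{R/2\le r\le R\}$ with $R\ge s$. On each piece $t$ is comparable to the diameter, so we can rescale to unit size. For spinors we use in addition
\[
(L_a+\tfrac12\alpha^a+\xi_a)(\phi)_-=(\hat L_a\phi)_-,\qquad L_a(s/t)=-\xi_as/t,\qquad L_a\xi_b=\de_{ab}-\xi_a\xi_b,
\]
the identity $\Omega_{ab}=\xi_aL_b-\xi_bL_a$, and the fact that $\hat\Omega$ commutes with $\xi\cdot\alpha$ and $s/t$.
\end{proof}

\begin{lem}\label{prod}
Let $(P_1,P_2)$ be a Leibniz pair of $P\in\cP_2^k$ with $k\le N$. On either kind of slice, and for any choice of densities, let $J=\|\varrho|\{P_1f\}||\{P_2g\}|\|_{L^2}$. Then
\begin{equation}\label{p1}
J\ls\|f\|_*\|g\|_{[N]}+\|f\|_{[N]}\|g\|_*\ls\|f\|_{[N]}\|g\|_{[N]}.
\end{equation}
If $P_1$ is not the identity, then also
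\begin{align}
J&\ls\|f\|_{[N]}\|g\|_{[k-1]}^{1/4}\|g\|_{[k]}^{3/4},\label{p2}\\
J&\ls\|f\|_*\|g\|_{[k-1]}+\|f\|_{[N]}\|g\|_*.\label{p3}
\end{align}
\end{lem}

\begin{proof}
If one member of the pair is not in $\cP_1^{N-1}$, then it contains two factors $Z$ or has length $N$. The other member then lies in $\cP_0^{k-2}$. So one of three cases occurs: $P_1\in\cP_0^{N-2}$; $P_1,P_2\in\cP_1^{N-1}$; or $P_2\in\cP_0^{k-2}$. Apply H\"older's inequality with the exponents $(\infty,2)$, $(4,4)$ and $(2,\infty)$ respectively, and then \eqref{GN}. If $P_1$ is not the identity, then $P_2$ has length at most $k-1$, which gives \eqref{p2} and \eqref{p3}.
\end{proof}

The next lemma interpolates derivatives that are transversal to $\sH_s$. Let $\mathcal T=\{(\tau_0,\tau'):|\tau'|\le-\tau_0\le1\}$. Note that $\sH_s+\mathcal T\subset\sR_s$.

\begin{lem}\label{LK}
Put $X_k(f)=\sup_{\tau\in\mathcal T}\sum_{P\in\cP_2^k}\|\{(Pf)(\cdot+\tau)\}\|_{L^2(\sH_s)}$. Then on $\sH_s$
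\[
\|f\|_*\ls X_0(f)^{\frac1{8N}}X_N(f)^{1-\frac1{8N}}.
\]
\end{lem}

\begin{proof}
Let $|\beta|\le N-1$. Since $\mathcal T$ has nonempty interior, there are finitely many $\tau_i\in\mathcal T$ and $c_i\in\R$ such that $\pa^\beta p(0)=\sum c_ip(\tau_i)$ for all polynomials $p$ of degree less than $N$. By Taylor's formula, for $0<h\le1$, the difference $h^{|\beta|}\pa^\beta f-\sum c_if(\cdot+h\tau_i)$ is $h^N$ times an average of $\mathcal T$-translates of $N$th derivatives of $f$, with bounded scalar coefficients. Hence
\[
\|\pa^\beta f\|_{[0]}\ls h^{1-N}X_0+hX_N.
\]
The choice $h=(X_0/X_N)^{1/N}$ gives the bound $X_0^{1/N}X_N^{1-1/N}$. Every $P\in\cP_1^{N-1}$ is a linear combination of such $\pa^\beta$ and of $Z\pa^\beta$ with $|\beta|\le N-2$. So Lemma \ref{sob} gives $\|Pf\|_{[0]}\ls X_0^{1/(2N)}X_N^{1-1/(2N)}$, and \eqref{GN} finishes the proof.
\end{proof}

\subsection{Nonlinear transforms}

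\begin{lem}\label{nf}
Let $(\psi,v)$ solve \eqref{DKG}, with any $M$. Put $R_\psi=i(\ga^\mu\pa_\mu v)\psi$, $R_v=\bar\psi\psi$ and $\ga^{\mu\nu}=[\ga^\mu,\ga^\nu]$. Then
\begin{equation}\label{sq}
\Box\psi=(M-v)^2\psi+R_\psi,
\end{equation}
and $F_\psi=\cD R_\psi+G_\psi$, $F_v=\cK R_v+G_v$, where
\[
G_\psi=R_v\psi-vR_\psi-\ga^{\mu\nu}\pa_\mu v\,\pa_\nu\psi,\qquad G_v=\pa_\mu\bar\psi\,\ga^{\mu\nu}\pa_\nu\psi.
\]
Moreover,
\begin{equation}\label{G}
|G_\psi|\ls|R_v\psi|+|vR_\psi|+t^{-1}(|Zv||\pa\psi|+|\pa v||Z\psi|),\qquad|G_v|\ls t^{-1}|Z\psi||\pa\psi|.
\end{equation}
\end{lem}

\begin{proof}
We have $(\ga^\mu\pa_\mu)^2=-\Box$ and $\ga^\mu\pa_\mu\psi=i(M-v)\psi$, which gives \eqref{sq}. Next,
\begin{align*}
\cD R_\psi&=(\Box v)\psi-\ga^\nu\ga^\mu\pa_\mu v\,\pa_\nu\psi+MR_\psi,\\
vR_\psi=i(\ga^\mu\pa_\mu v)\cD\psi&=-\ga^\mu\ga^\nu\pa_\mu v\,\pa_\nu\psi+MR_\psi.
\end{align*}
Subtracting eliminates $M$. Since $\Box v=v-R_v$, we obtain the formula for $G_\psi$.

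The quantity $\bar\psi\ga^\mu\psi$ is real, so $\Re(\bar\psi R_\psi)=0$. Also $\overline{\ga^\mu\phi}=\bar\phi\ga^\mu$, so the Dirac equation gives $(M-v)^2\bar\psi\psi=\pa_\mu\bar\psi\,\ga^\mu\ga^\nu\pa_\nu\psi$. By \eqref{sq},
\[
\Box(\bar\psi\psi)=2(M-v)^2\bar\psi\psi+2g^{\mu\nu}\pa_\mu\bar\psi\,\pa_\nu\psi=\pa_\mu\bar\psi\,\ga^{\mu\nu}\pa_\nu\psi,
\]
which is the formula for $G_v$. The bounds \eqref{G} follow from the antisymmetry of $\ga^{\mu\nu}$ and the identities
\begin{align*}
t(\pa_tf\pa_ag-\pa_af\pa_tg)&=\pa_tfL_ag-L_af\pa_tg,\\
t(\pa_af\pa_bg-\pa_bf\pa_ag)&=L_af\pa_bg-L_bf\pa_ag-\pa_tf\,\Omega_{ab}g.\qedhere
\end{align*}
\end{proof}

\section{Global existence and estimates in the exterior region}\label{s3}

\subsection{Bootstrap setting}

It suffices to treat nonzero data in $C_c^\infty$, with estimates that depend on the data only through $K,D,\ep$. Indeed, such data are dense, and the estimates below bound the solutions in $\cX_N$ on bounded time intervals. Since $H^N$ is an algebra, Gr\"onwall's inequality then gives convergence of the approximate solutions, as well as uniqueness. By finite speed of propagation and the standard local theory, a smooth solution can be continued as long as it stays bounded. So we only need a priori estimates, first on $\Dex_T$ and then on $\sR_S$.

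Let $\de>0$ be small in terms of $N$ only. The constant $C$ in an exponent $C\de$ also depends only on $N$. We assume $\ep_0\le1$, so that $\ep\le D\le2K$. Each smallness requirement below has the form $CK^p\ep\le1$, which accounts for the form of $\ep_0$.

\begin{lem}\label{data}
For $P\in\cP_2^N$, at $t=2$, we have $\|qP\psi\|\ls\ep$ and $\|q|Pv|_1\|\le C_0D$, where $C_0$ depends only on $N$ and $M_0$.
\end{lem}

\begin{proof}
At $t=2$ we have $q\sim\jx$ and $|Pf|\le C\sum_{|\beta|\le N}\jx^{\min\{|\beta|,2\}}|\pa^\beta f|$. Also $w_k\ge\jx^{1+\min\{k,2\}}$. So it is enough to prove
\[
\|w_{|\beta|}\pa^\beta\psi\|\ls\ep\quad(|\beta|\le N),\qquad
\|\jx^3\pa^\beta v\|\le CD+CK^p\ep^2\quad(|\beta|\le N+1).
\]
We argue by induction on the number of time derivatives, using
\[
\pa_t\psi=-\alpha\cdot\nabla\psi+i(M-v)\ga^0\psi,\qquad\pa_t^2v=\Delta v-v+\bar\psi\psi.
\]
The linear terms are controlled because $Mw_{k+1}\le M_0w_k$. The nonlinear terms are differentiated at most $N-1$ times. In $v\psi$, put the factor $\jx^3\pa^{\beta'}v$ in $L^\infty$. In $\bar\psi\psi$, put the factor of lower order in $L^\infty$ with weight $\jx^2$, and the other in $L^2$ with weight $\jx$. The $L^\infty$ bound follows from Sobolev's inequality on unit balls if that factor is differentiated. If it is not, Sobolev's inequality on dyadic annuli gives $\jx^{1+n/2}|\psi_0|\ls\sum_{k\le2}\|\jx^{k+1}\nabla^k\psi_0\|$.
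\end{proof}

Put
\[
A_k(T)=\sum_{P\in\cP_2^k}Y_D(P\psi;T),\qquad B(T)=\sum_{P\in\cP_2^N}Y_K(Pv;T).
\]
The bootstrap assumption is
\begin{equation}\label{bex}
B(T)\le C_1DT^{\de/2},\qquad 2\le T\le T^*.
\end{equation}

\begin{prop}\label{pex}
If $C_1=C_1(N,M_0)$ is large and $\ep_0$ is small, then \eqref{bex} implies the same bound with $C_1/2$ in place of $C_1$, and also $A_N(T)\ls\ep$.
\end{prop}

\subsection{Improved estimates in the exterior region}

On $\Sex_t$, let $a_k$ and $a_k^-$ be the norms $\|\psi\|_{[k]}$ for the densities $q\psi$ and $q^{1/2}[\psi]_-$. For $t\le4$ we use $q^{1/2}\psi$ in the definition of $a_k^-$. Let $b^-=\|v\|_{[N]}$ for the density $q^{1/2}v$. Then
\[
\|a_k\|_{L^\infty(2,T)}+\|a_k^-\|_{L^2(2,T)}\ls A_k(T),\qquad\|b^-\|_{L^2(2,T)}\ls DT^{\de/2}.
\]
Summing over dyadic intervals gives $\|t^{-1/2}b^-\|_{L^2(2,T)}\ls1$.

{\bf Step 1.} Let $P\in\cP_2^k$. Since $v$ is real, the term $vP\psi$ of $PF_\psi$ does not contribute to $\Im(\overline{P\psi}\,PF_\psi)$. For the other terms, \eqref{null} and \eqref{p2} give
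\[
\int_{\Sex_t}q^2|\Im(\overline{P\psi}\,PF_\psi)|
\ls t^{-1/2}b^-\Big(a_k^-a_{k-1}^{1/4}a_k^{3/4}+a_k(a_{k-1}^-)^{1/4}(a_k^-)^{3/4}\Big).
\]
By Proposition \ref{energy} i), $A_0\ls\ep$ and $A_k^2\ls\ep^2+A_{k-1}^{1/4}A_k^{7/4}$. Hence $A_k\ls\ep+A_{k-1}$. By induction, for $P\in\cP_2^N$,
\begin{equation}\label{exD}
A_N(T)\ls\ep,\qquad\iint_{\Dex_T}q^2|\Im(\overline{P\psi}\,PF_\psi)|\ls\ep^2.
\end{equation}

{\bf Step 2.} By \eqref{null} and \eqref{p1}, for $P\in\cP_2^N$,
\begin{equation}\label{exF}
\|q^{3/2}PF_\psi\|_{L^2(\Sex_t)}\ls\ep t^{-\frac{n-1}2}b^-,\qquad
\|q^{3/2}PF_v\|_{L^2(\Sex_t)}\ls\ep t^{-\frac{n-1}2}a_N^-.
\end{equation}
Since $\int_2^Tt^{-1/2}a_N^-\,dt\ls\ep(\log T)^{1/2}\ls\ep T^{\de/2}$, it follows that
\begin{equation}\label{exK}
\iint_{\Dex_T}q^2|\pa_tPv\,PF_v|\ls D\ep^2T^\de.
\end{equation}
Thus $B(T)^2\le CD^2+CK^pD\ep^2T^\de$, where the first constant does not depend on $C_1$. This proves Proposition \ref{pex}. Consequently the solution exists in all of $\Dex$, and \eqref{bex}--\eqref{exK} hold for all $T$.

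\subsection{Pointwise estimates}

\begin{lem}\label{exdecay}
In $\Dex$, for $|\beta|\le N-2$,
\[
|\pa^\beta\psi|\ls\frac{\ep}{(t+r)^{\frac{n-1}2}q},\qquad
|[\pa^\beta\psi]_-|\ls\frac{\ep}{(t+r)^{\frac n2}q^{\frac12}},\qquad
|\pa^\beta v|\ls\frac{Dt^\de}{(t+r)^{\frac n2}q^{\frac12}}.
\]
\end{lem}

\begin{proof}
The first bound is \eqref{GN}. The same inequality gives the other two if $t\le4$ or $r\ge2t$, since then $q\sim t+r$. Otherwise, consider the cone $\{q=c\}$ through the given point $(t_0,x_0)$. Parametrize a piece of it by $\omega\in\mathbb S^{n-1}$ and $y=c\log(r/|x_0|)\in[0,1]$. On this piece $t\sim r\sim t_0$, $dx=c^{-1}r^ndy\,d\omega$, and
\[
\pa_y=c^{-1}r(\pa_t+\pa_r)=c^{-1}\big(\omega^aL_a+(c-4)\omega^a\pa_a\big).
\]
The coefficients in the last expression are bounded and independent of $y$. Moreover $\pa_y$ and $\hat\Omega$ commute with $\omega\cdot\alpha$, and $[\omega^aL_a\phi]_-=\omega^a[\hat L_a\phi]_--\frac12[\phi]_-$. Therefore the embedding $H^2\subset L^\infty$ on $[0,1]\times\mathbb S^{n-1}$ gives
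\[
|[\pa^\beta\psi]_-|^2(t_0,x_0)\ls ct_0^{-n}\sum_{P\in\cP_2^N}\int_{\{q=c,\ t\le5t_0\}}|[P\psi]_-|^2\ls\ep^2c^{-1}t_0^{-n}.
\]
The proof for $v$ is the same.
\end{proof}

\section{Global existence and estimates in the interior region}\label{s4}

\subsection{Bootstrap assumptions}

On $\sH_s$ put
\[
\cE_k(s)=\|\psi\|_{[k]},\qquad
\cE(s)=\sum_{P\in\cP_2^N}\Big(\int_{\sH_s}e_K[Pv]\Big)^{1/2}\ge\|v\|_{[N]}.
\]
We assume that
\begin{equation}\label{bin}
\cE(s)\le C_2Ds^\de,\qquad3\le s\le S.
\end{equation}
For $C_2=C_2(N,M_0)$ large, this holds at $s=3$ with $C_2/2$, by Proposition \ref{energy} ii), Lemma \ref{data} and \eqref{exK}.

\begin{prop}\label{pin}
If $C_2=C_2(N,M_0)$ is large and $\ep_0$ is small, then \eqref{bin} implies the same bound with $C_2/2$ in place of $C_2$. It also implies
\begin{equation}\label{sharp}
\|\psi\|_*\ls\ep,\qquad\|v\|_*\ls D\qquad\text{on }\sH_s,\quad3\le s\le S.
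\end{equation}
\end{prop}

\subsection{Improved estimates in the interior region}

By Proposition \ref{energy} ii), \eqref{exD} and \eqref{exK}, with $t(s)\le s^2$,
\begin{align}
\cE_k(s)^2&\ls\ep^2+\int_3^s\cE_k(\sigma)\sum_{P\in\cP_2^k}\|PF_\psi-vP\psi\|_{L^2(\sH_\sigma)}\,d\sigma,\label{inD}\\
\cE(s)^2&\le CD^2+CK^pD\ep^2s^{2\de}+C\int_3^s\cE(\sigma)\sum_{P\in\cP_2^N}\|PF_v\|_{L^2(\sH_\sigma)}\,d\sigma.\label{inK}
\end{align}
Here the constants in \eqref{inK} do not depend on $C_2$. Since $t/s\le s^{-n/2}\varrho$ on $\sH_s$, \eqref{nullH} gives
\begin{equation}\label{quad}
|(P_1v)(P_2\psi)|\le s^{-\frac n2}\varrho|P_1v||\bH P_2\psi|,\qquad
|\overline{P_1\psi}P_2\psi|\ls s^{-\frac n2}\varrho|\bH P_1\psi||\bH P_2\psi|.
\end{equation}

{\bf Step 1. A rough bound for $\psi$.} By \eqref{inD}, \eqref{quad} and \eqref{p2}, we have $\cE_0\ls\ep$ and
\[
\cE_k(s)^2\ls\ep^2+\int_3^s\sigma^{-1+\de}\cE_{k-1}^{1/4}\cE_k^{7/4}\,d\sigma.
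\]
Hence $\sup_{[3,s]}\cE_k\ls\ep+s^{4\de}\sup_{[3,s]}\cE_{k-1}$, and so $\cE_N(s)\ls\ep s^{4N\de}$.

{\bf Step 2. Consequences in $\sR_S$.} Let $F$ be $F_\psi$ or $F_v$, and let $P\in\cP_2^N$. By \eqref{quad} and \eqref{p1}, $\|PF\|_{L^2(\sH_s)}\ls\ep s^{-n/2+C\de}$. The slab $T\le t\le2T$ meets $\sH_s$ only if $\sqrt T\le s\le2T$. So the squared $L^2_{t,x}$ norm of $PF$ on the part of $\sR_S\setminus\Dex$ in this slab is
\[
\ls\ep^2\int_{\sqrt T}^{2T}\frac sT\,s^{-n+C\de}\,ds\ls\ep^2T^{-\frac n2+C\de}.
\]
Together with \eqref{exF} and the Cauchy-Schwarz inequality in $t$, this gives
\begin{equation}\label{dy}
\|PF\|_{L^1_tL^2_x(\sR_S\cap\{T\le t\le2T\})}\ls\ep T^{-\frac{n-2}4+C\de}.
\end{equation}
By Proposition \ref{energy} iii), on each flat slice of $\sR_S$,
\begin{equation}\label{flat}
\|P\psi\|_{L^2_x}\ls\ep t^{C\de},\qquad\||Pv|_1\|_{L^2_x}\ls Dt^{C\de}.
\end{equation}
Next we use Lemmas \ref{sob} and \ref{exdecay}, \eqref{nullH}, and $s^2\ge t(t-r)$ on $\sH_s$. In $\sR_S$, for $|\beta|\le N-2$, they give
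\begin{equation}\label{pt}
|\pa^\beta\psi|\ls\frac{\ep t^{C\de}}{(t+r)^{\frac{n-1}2}\langle t-r\rangle^{\frac12}},\qquad
|[\pa^\beta\psi]_-|\ls\frac{\ep t^{C\de}}{(t+r)^{\frac n2}},\qquad
|\pa^\beta v|\ls\frac{Dt^{C\de}}{(t+r)^{\frac n2}}.
\end{equation}
By \eqref{null} and $n-\frac12\ge\frac{n+1}2$, the corrections of Lemma \ref{nf} satisfy
\begin{equation}\label{R}
|R_\psi|+|R_v|+|\pa R_v|\ls\ep t^{C\de}(t+r)^{-\frac{n+1}2}.
\end{equation}
In \eqref{G}, put the factors $Zv$ and $Z\psi$ in $L^2_x$, and in the two cubic terms put $\psi$ and $R_\psi$ in $L^2_x$. The remaining factors go in $L^\infty_x$. This gives
\begin{equation}\label{GL2}
\|G_\psi\|_{L^2_x}+\|G_v\|_{L^2_x}\ls\ep t^{-\frac32+C\de}.
\end{equation}

{\bf Step 3. Proof of \eqref{sharp}.} Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$. For $T=2,4,8,\dots$ put
\[
\eta_T=\chi(r/t)\big(\chi(t/(2T))-\chi(t/T)\big),\qquad\eta^0=1-\sum_T\eta_T.
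\]
The function $\eta_T$ is supported in $\{2T\le t\le6T,\ r\le3t\}$, and $\eta^0$ is supported in $\{t\le6\}\cup\{r\ge2t\}$. For $P\in\cP_2^N$ the functions $P\eta_T$ and $P\eta^0$ are uniformly bounded. Also $|\pa\eta_T|+|\pa^2\eta_T|\ls T^{-1}$. In $\sR_S$, solve
\[
\cD\psi_T=\eta_TF_\psi,\qquad\cK v_T=\eta_TF_v
\]
with zero data, and write $(\psi,v)=(\psi^0,v^0)+\sum_T(\psi_T,v_T)$. The sum is finite.

The pair $(\psi^0,v^0)$ agrees with $(\psi,v)$ for $t\le4$, and its sources are $\eta^0F$. We have $\|P(\eta^0F)\|_{L^1_tL^2_x(\sR_S)}\ls\ep$. For $t\le6$ this is \eqref{dy}, and for $r\ge2t$ it follows from \eqref{exF} and $q\ge t$. By Proposition \ref{energy} iii) and Lemma \ref{sob}, $\|\psi^0\|_*\ls\ep$ and $\|v^0\|_*\ls D$ on $\sH_s$.

Now apply Proposition \ref{energy} iii) to the translates $\sH_s+\tau$, $\tau\in\mathcal T$. By \eqref{dy}, in the notation of Lemma \ref{LK},
\[
X_N(\psi_T)+X_N(v_T)\ls\ep T^{C\de}.
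\]
For $X_0$ we use Lemma \ref{nf}, which gives
\begin{align*}
\cD(\psi_T-\eta_TR_\psi)&=\eta_TG_\psi-i(\ga^\mu\pa_\mu\eta_T)R_\psi,\\
\cK(v_T-\eta_TR_v)&=\eta_TG_v+(\Box\eta_T)R_v+2g^{\mu\nu}\pa_\mu\eta_T\,\pa_\nu R_v.
\end{align*}
By \eqref{R} and \eqref{GL2}, the right sides are $\ls\ep T^{-1/2+C\de}$ in $L^1_tL^2_x$. By \eqref{R} and the support of $\eta_T$, the functions $\eta_TR_\psi$ and $\eta_TR_v$ obey the same bound in $L^2(\sH_s+\tau)$. Thus $X_0(\psi_T)+X_0(v_T)\ls\ep T^{-1/2+C\de}$. Lemma \ref{LK} now gives
\[
\|\psi_T\|_*+\|v_T\|_*\ls\ep T^{-\frac1{16N}+C\de}.
\]
This is summable over dyadic $T$ if $\de$ is small, which proves \eqref{sharp}.

{\bf Step 4. Closing the bootstrap.} Return to \eqref{inD}, and use \eqref{p3} and \eqref{sharp} in place of \eqref{p2}. We obtain
\[
\sup_{[3,s]}\cE_k\ls\ep+\int_3^s\sigma^{-1}\big(\cE_{k-1}(\sigma)+\ep\sigma^\de\big)\,d\sigma.
\]
By induction, $\cE_N(s)\ls\ep s^\de$. Then \eqref{quad}, \eqref{p1} and \eqref{sharp} give $\|PF_v\|_{L^2(\sH_s)}\ls\ep^2s^{-1+\de}$. So \eqref{inK} yields
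\[
\cE(s)^2\le CD^2+CK^pD\ep^2s^{2\de},
\]
where the first constant does not depend on $C_2$. Since $\ep\le D$, Proposition \ref{pin} follows. The solution is therefore global, and \eqref{sharp} and \eqref{dy}--\eqref{GL2} hold with $S=\infty$.

\subsection{Proof of the decay estimates}

By \eqref{weak} and \eqref{flat}, since $N\ge4$, we have for $t/2\le r\le2t$
\begin{equation}\label{low}
\ep^{-1}(|L\psi|+|\pa L\psi|+|\pa\psi|)+D^{-1}(|\pa Lv|+|\pa v|)\ls t^{-\frac{n-1}3+C\de}
\end{equation}
(if $\ep=0$, then $\psi=0$ and the first term is omitted). In the same region, the equation $v=\Box v+R_v$ and \eqref{box}, \eqref{R}, \eqref{low} give
\begin{equation}\label{vcone}
|v|\ls\frac{|t-r|}t|\pa^2v|+Dt^{-\frac{n+2}3+C\de}.
\end{equation}
Note that $\frac{n+2}3>\frac n2$.

Outside $\Dex$, the bound for $v$ in \eqref{decay} is part of \eqref{sharp}. In $\Dex$ it follows from Lemma \ref{exdecay} if $r\ge2t$ or $t\le6$. In the rest of $\Dex$ we have $t/2\le r\le2t$, and it follows from \eqref{vcone} and the bound for $\pa^2v$ in that lemma.

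The estimate $|\psi|\ls\ep(t+r)^{-(n-1)/2}\langle t-r\rangle^{-1/2}$ follows from \eqref{sharp} and Lemma \ref{exdecay}. It remains to prove that $M|\psi|\ls\ep(t+r)^{-n/2}$. This is already known unless $t/2\le r\le2t$. In that region, \eqref{dirac} gives
\[
M|\psi|\ls|(\pa_t\psi)_-|+t^{-1}|L\psi|+|v\psi|.
\]
The last two terms are $\ls\ep t^{-n/2}$ by \eqref{low} and \eqref{pt}. Outside $\Dex$ the first term obeys the same bound by \eqref{sharp}. In $\Dex$ it does so by Lemma \ref{exdecay}, because $|(\phi)_-|\ls|[\phi]_-|+(q/t)|\phi|$. This proves \eqref{decay}.

\section{Scattering results}\label{s5}

\subsection{Uniform estimates and the $3D$ case}

Let $t\in I=[T,2T]$. Duhamel's formula and \eqref{dy} give
\begin{equation}\label{incN}
\|U(t)-U(T)\|_{\cX_N}\ls\ep T^{-\frac{n-2}4+C\de}.
\end{equation}
For $n=3$, this proves the first statement of \eqref{scat}. Applying Duhamel's formula to $(\psi-R_\psi,v-R_v)$, and using \eqref{R} and \eqref{GL2}, we also get
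\begin{equation}\label{inc0}
\|U(t)-U(T)\|_{\cX_0}\ls\ep T^{-\frac12+C\de}.
\end{equation}
By interpolation the increment in $\cX_{N-1}$ is $\ls\ep T^{-1/(4N)}$. Summing over dyadic $T$ proves the second statement of \eqref{scat} in both dimensions.

\begin{proof}[Proof of Corollary \ref{limit}]
The norm $\|\psi_0\|_M$ is nondecreasing in $M$, so Theorem \ref{main} applies for all $M\in[0,M_0]$. On a bounded time interval, $U$ is Lipschitz in $M$ with values in $\cX_{N-1}$. This follows from \eqref{flat}, Gr\"onwall's inequality, and the bound $\|\mathcal S_M(t)-\mathcal S_{M'}(t)\|\le|t||M-M'|$. The large times are controlled uniformly in $M$ by \eqref{scat}. (The same scheme is used for the cubic Dirac equation in \cite{CH3}.)
\end{proof}

\subsection{Top order scattering in the $2D$ case}

Let $n=2$. In this subsection constants may depend on $M$, and we drop the factors $\ep,D\ls1$. Put $\la=T^{1/(8N)}$, and take $T$ so large that $\la\ge16$. We prove that
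\begin{equation}\label{goal}
\sup_{t\in I}\|U(t)-U(T)\|_{\cX_N}\ls T^{C\de}\la^{-1/4}.
\end{equation}
For small $\de$ this is summable over dyadic $T$, and so it completes the proof of Theorem \ref{main}. All space-time norms below are taken over $I\times\R^2$.

{\bf Step 1. A bilinear estimate.} For a spinor $\phi$ put $\|\phi\|_I=\|\phi(T)\|+\|\cD\phi\|_{L^1L^2}$. We claim that for $j\le N-2$
\begin{equation}\label{bil}
\|\,|\nabla^jv||\phi|\,\|_{L^1L^2}+\|\overline{\nabla^j\psi}\,\phi\|_{L^1L^2}\ls T^{C\de}\|\phi\|_I.
\end{equation}
By \eqref{null} and \eqref{pt}, only the product $|\nabla^j\psi||[\phi]_-|$ needs an argument. Proposition \ref{energy} iii) bounds the integral of $|[\phi]_-|^2$ over each cone $t-r=c$ by $\|\phi\|_I^2$. Hence
\[
\|\,|\nabla^j\psi||[\phi]_-|\,\|_{L^2L^2}^2\ls T^{C\de}\|\phi\|_I^2\int_\R\frac{dc}{(T+|c|)\langle c\rangle}\ls T^{-1+C\de}\|\phi\|_I^2,
\]
and \eqref{bil} follows. By \eqref{dy} and \eqref{flat}, we also have $\|\nabla^k\psi\|_I\ls T^{C\de}$ for $k\le N$.

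{\bf Step 2. Reduction to two terms.} By \eqref{inc0}, the frequencies up to $\la^2$ contribute at most $\la^{2N}T^{-1/2+C\de}=T^{-1/4+C\de}$ to \eqref{goal}. Let $\Pi$ be the projection onto the remaining frequencies. By Duhamel's formula and duality, it suffices to bound, for $|\beta|=N$,
\[
\|\Pi\nabla^\beta F_v\|_{L^1L^2}\qquad\text{and}\qquad\int_I\Big|\int\bar\zeta\,\nabla^\beta F_\psi\,dx\Big|\,dt.
\]
Here $\cD\zeta=0$, $\zeta=\Pi\zeta$ and $\|\zeta(T)\|=1$. Put $\psi^\flat=\chi(|\nabla|/\la)\psi$ and $\phi=\nabla^\beta(\psi-\psi^\flat)$, and write
\[
\nabla^\beta F_v=2\Re(\bar\psi\phi)+H_v,\qquad\nabla^\beta F_\psi=v\phi+H_\psi.
\]

The gradient $\nabla H_v$ is a sum of terms $\overline{\nabla^j\psi}\,\nabla^k\psi'$ and their conjugates, with $j+k=N+1$, $j\le k$ and $\psi'\in\{\psi,\psi^\flat\}$. Moreover $\psi'=\psi^\flat$ whenever $k=N+1$. As $N\ge4$, we have $j\le N-2$. So \eqref{bil} gives $\|\nabla H_v\|_{L^1L^2}\ls\la T^{C\de}$, and hence $\|\Pi H_v\|_{L^1L^2}\ls\la^{-1}T^{C\de}$.

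For $H_\psi$, write $\zeta=\pa_a\zeta^a$ with $\zeta^a=\Delta^{-1}\pa_a\zeta$, so that $\|\zeta^a\|_I\le\la^{-2}$, and integrate by parts. The gradient $\nabla H_\psi$ is a sum of terms $\nabla^jv\,\nabla^k\psi'$ with $j+k=N+1$. Here $\psi'=\psi^\flat$ if $j=0$, and $\psi'=\psi$ if $j\ge2$. If $j\le N-2$, such a term is $\ls\la T^{C\de}$ in $L^1L^2$ by \eqref{bil}. Otherwise $k\le2\le N-2$. We then apply \eqref{bil} to $\overline{\nabla^k\psi}\,\zeta^a$, and use $\|\nabla^jv\|\ls T^{C\de}$ from \eqref{flat}. In total, $H_\psi$ also contributes at most $\la^{-1}T^{C\de}$.

By \eqref{null}, it remains to bound $|\psi||[\phi]_-|$ and $m|\phi|$ in $L^1L^2$, where $m=|v|+|[\psi]_-|$.

{\bf Step 3. Concentration near the cone.} Write $\phi=\pa_a\phi'$, where $\phi'$ is a derivative of order $N-1$ of $\psi-\psi^\flat$. By \eqref{ell},
\[
|[\phi]_-|+\frac{|t-r|}{t+r}|\phi|\ls E:=t^{-1}|L\phi'|+|\cD\phi'|+M|\phi'|.
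\]
The commutator of $L_a$ with $\chi(|\nabla|/\la)$ is a bounded Fourier multiplier composed with $\pa_t$. So \eqref{flat} gives $\|L\phi'\|\ls T^{C\de}$ and $\|\phi'\|\ls\la^{-1}T^{C\de}$. Together with \eqref{dy}, this shows that
\[
\|E\|_{L^1L^2}\ls T^{C\de}(1+MT/\la).
\]
By \eqref{decay}, $|\psi|\ls T^{-1/2}$ and $M|\psi|\ls T^{-1}$. Therefore
\[
\|\,|\psi||[\phi]_-|\,\|_{L^1L^2}\ls T^{C\de}(T^{-1/2}+\la^{-1}).
\]
Now let $W=\la$ if $M=0$, and $W=T\la^{-1/2}$ if $M>0$. In both cases $W\le T\la^{-1/2}\le T/4$. Where $|t-r|\ge W$, \eqref{pt} gives $m|\phi|\ls T^{C\de}W^{-1}E$. So this region contributes at most
\[
T^{C\de}W^{-1}(1+MT/\la)\ls T^{C\de}\la^{-1/2}.
\]

{\bf Step 4. Improved decay near the cone.} Since $\|\phi\|\ls T^{C\de}$, the bound \eqref{goal} will follow from
\begin{equation}\label{near}
m\ls T^{-1+C\de}\la^{-1/4}\qquad\text{for }|t-r|\le W.
\end{equation}
For $v$, this follows from \eqref{vcone} and \eqref{pt}. If $M>0$, then \eqref{sq}, \eqref{box}, \eqref{pt}, \eqref{R} and \eqref{low} give
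\[
M^2|\psi|\ls T^{C\de}\Big(\frac{|t-r|}{T^{3/2}\langle t-r\rangle^{1/2}}+T^{-4/3}\Big)\ls T^{-1+C\de}\la^{-1/4}.
\]
If $M=0$, then \eqref{ell}, \eqref{low} and \eqref{pt} give
\[
|\pa_r[\psi]_-|=|[\pa_r\psi]_-|\ls t^{-1}|L\psi|+|v\psi|\ls T^{-4/3+C\de}.
\]
On $r=t+\la$ we have $|[\psi]_-|\ls T^{-1}\la^{-1/2}$ by Lemma \ref{exdecay}. Integrate inward from there, over a distance of at most $2\la$. Since $\la^{3/2}\le T^{1/3}$, we obtain \eqref{near}. The proof of Theorem \ref{main} is complete.\hfill$\square$

\section{Large Dirac fields and solitary waves}\label{s6}

\subsection{Proof of Corollary \ref{large}}

In the Majorana representation $\cD$ has real coefficients and $\ga^0$ is antisymmetric. So $\psi'=\Re\psi$ and $\psi''=\Im\psi$ each solve the Dirac equation with potential $v$, and $\bar\psi\psi=2i(\psi')^T\ga^0\psi''$. It follows that for every $\theta>0$ the invertible real-linear map
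\[
(\psi'+i\psi'',v)\mapsto(\theta^{-1}\psi'+i\theta\psi'',v)
\]
preserves the solutions of \eqref{DKG}. It also preserves the free solutions. Under i), we can choose $\theta$ with $\theta^{-1}\|\psi_0'\|_M+\theta\|\psi_0''\|_M\le\ep_0$. Now apply Theorem \ref{main} and transform back.

Under ii), multiply $\psi$ by a constant phase so that $\int\psi_0^T\psi_0\,dx\ge0$. This integral then equals $\|\psi_0'\|^2-\|\psi_0''\|^2$, and the quantity in ii) equals $4\|\psi_0'\|^2\|\psi_0''\|^2\ge4\|\psi_0''\|^4$. By interpolation,
\[
\|\psi_0''\|_M\le C\|\psi_0''\|^{\frac1{N+1}}\|\jx^4\psi_0''\|_{H^{N+1}}^{\frac N{N+1}}.
\]
So $\|\psi_0''\|_M$ is small, while $\|\psi_0'\|_M\le CK$. Hence i) holds.\hfill$\square$

\subsection{Proof of Theorem \ref{sol}}

For $n=3$, solitary waves were constructed variationally in \cite{EGS}. We need control of their size, so we bifurcate from the nonrelativistic limit, as was done for related models in \cite{CS,BC}.

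Fix a unit spinor $e$ with $\ga^0e=e$. For real radial functions $f,v$ put
\[
a=(M+\nu-v)^{-1},\qquad\varphi=fe+ia(\alpha\cdot\nabla f)e.
\]
Since $a$ and $f$ are radial, $(\alpha\cdot\nabla)(a\,\alpha\cdot\nabla f)=\dv(a\nabla f)$. Substituting shows that $(e^{i\nu t}\varphi,v)$ solves \eqref{DKG} provided that
\[
-\dv(a\nabla f)+(M-\nu)f=vf,\qquad(1-\Delta)v=f^2-a^2|\nabla f|^2.
\]
For $0<\kappa\le1$ set
\[
\mu=\kappa/M,\qquad\nu=M-\kappa^2/M,\qquad f=\kappa M^{-1/2}\Phi(\kappa x),\qquad v=\kappa^2M^{-1}V(\kappa x).
\]
With $A=(2-\mu^2(1+V))^{-1}$, the equations become
\begin{equation}\label{stat}
-\dv(A\nabla\Phi)+\Phi-V\Phi=0,\qquad V-(1-\kappa^2\Delta)^{-1}\big(\Phi^2-\mu^2A^2|\nabla\Phi|^2\big)=0.
\end{equation}

Let $\mathcal Z^k$ be the space of real radial functions $u$ with $\jx^3u\in H^k$. For small $\mu$, the left sides of \eqref{stat} define a $C^1$ map from any given ball of $\mathcal Z^{N+2}\times\mathcal Z^{N+1}$ to $\mathcal Z^N\times\mathcal Z^{N+1}$. The operator $(1-\kappa^2\Delta)^{-1}$ is convolution with an exponentially decaying approximate identity. It is therefore bounded on $\mathcal Z^{N+1}$ uniformly in $\kappa\le1$, and as $\kappa\to0$ it tends to the identity in the operator norm from $\mathcal Z^{N+2}$ to $\mathcal Z^{N+1}$. Hence, as $(\kappa,\mu)\to0$, the map converges in $C^1$ on bounded sets to
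\[
(\Phi,V)\mapsto\big(-\tfrac12\Delta\Phi+\Phi-V\Phi,\ V-\Phi^2\big).
\]

We use the following known facts for $n=2,3$ (see \cite{Kw} and \cite{CGNT}). The equation $-\frac12\Delta Q+Q=Q^3$ has a positive radial solution, which decays exponentially together with its derivatives. The operator $\mathcal L=-\frac12\Delta+1-3Q^2$ has no radial kernel in $L^2$.

As a map $\mathcal Z^{N+2}\to\mathcal Z^N$, the operator $\mathcal L$ is a compact perturbation of an isomorphism, so it is invertible. The limiting map vanishes at $(Q,Q^2)$. Eliminating the second component shows that its derivative there is invertible. By the contraction principle there is $\kappa_0>0$ such that, for all $\kappa,\mu\le\kappa_0$, the system \eqref{stat} has a solution in a fixed small ball around $(Q,Q^2)$.

Given $M>0$, take $\kappa=\kappa_0\min\{1,M\}$. The resulting solution has finite norms. Its component $v$ is nonzero and independent of time. It therefore does not decay, and it does not scatter because free Klein-Gordon waves tend weakly to zero. For $M\ge1$ we have $\kappa=\kappa_0$, and the scaling gives
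\[
\|\jx^3\varphi\|_{H^N}\le C_NM^{-1/2},\qquad\|(v,0)\|_{\mathcal Y}\le C_NM^{-1}.
\]
This completes the proof.\hfill$\square$

\end{document}
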